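\documentclass[11pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tail}{\mathrm{Tail}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\title{A short proof of higher H\"older regularity\\ for fractional $(p,q)$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short, self-contained proof of the H\"older estimate of Garain and Lindgren for weak solutions of
$$
(-\Delta_p)^s u+(-\Delta_q)^t u=0 .
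$$
One argument covers all $p,q\in(1,\infty)$ and $s,t\in(0,1)$. It consists of a comparison lemma and a doubling of variables. It uses no iteration scheme, no embedding theorem and no earlier regularity result. The estimate holds on balls of every radius and shows that bounded entire solutions are constant.
\end{abstract}

\noindent Keywords: fractional $p$-Laplacian, nonlocal equations of mixed order, H\"older regularity, barriers, doubling of variables.

\noindent\textit{2020 Mathematics Subject Classification: 35B65, 35J75, 35R09.}

\tableofcontents

\section{Introduction}
This note concerns the interior regularity of weak solutions of
\begin{equation}\label{eq:main}
(-\Delta_p)^s u+A(-\Delta_q)^t u=0,
\end{equation}
where $p,q\in(1,\infty)$, $s,t\in(0,1)$, $A>0$ and
$$
(-\Delta_p)^s u(x)=\mathrm{P.V.}\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy .
$$
Garain and Lindgren \cite{GL} proved, when at least one of $p,q$ is at most $2$, that solutions are locally H\"older continuous with every exponent below
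$$
\min\Big(1,\max\Big(\frac{sp}{p-1},\frac{tq}{q-1}\Big)\Big).
$$
Our aim is to derive their theorem, with its quantitative estimate, directly from the definition of a weak solution.

\subsection{Main result}
The notation is explained in Section \ref{sec:prel}. The two operators may be interchanged, so we state the result in terms of the first one.

\begin{Theorem}\label{teo:main}
Let $\Omega\subset\R^N$ be open and bounded, $p,q\in(1,\infty)$, $s,t\in(0,1)$ and $A>0$. Let $u$ be a local weak solution of \eqref{eq:main} in $\Omega$, and let
\begin{equation}\label{eq:alpha}
0<\alpha<1,\qquad \alpha\le\frac{sp}{p-1}.
\end{equation}
Then $u\in C^\alpha_{\rm loc}(\Omega)$. There is $C=C(N,s,p,t,q,\alpha)$ such that, whenever $B_{2r}(x_0)\Subset\Omega$,
\begin{equation}\label{eq:est}
[u]_{C^\alpha(B_{r/4}(x_0))}\le \frac{C\big(1+Ar^{sp-tq}\cM_r^{q-p}\big)^{\frac1{p-1}}}{r^\alpha}\,\cM_r,
\end{equation}
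where
$$
\cM_r=\|u\|_{L^\infty(B_r(x_0))}+\Tail_{p-1,sp}(u;x_0,r)+\Tail_{q-1,tq}(u;x_0,r)+1 .
$$
If also $\alpha\le\frac{tq}{q-1}$, then
\begin{equation}\label{eq:est2}
[u]_{C^\alpha(B_{r/4}(x_0))}\le Cr^{-\alpha}\cM_r .
\end{equation}
\end{Theorem}

\begin{Remark}
Take $A=1$ and $\alpha=\Gamma-\e$, where $\Gamma=\min(1,\frac{sp}{p-1})$. Then \eqref{eq:est} gives \cite[Theorem 1.1]{GL}, with $\sigma=\frac14$ and $\beta=\max(1,\frac1{p-1})$ in the notation of that paper. The restrictions made there on $p$, $q$ and $r$ are not needed, and neither is the negative power of $A$ in \cite[Remark 1.3]{GL}.
\end{Remark}

Estimate \eqref{eq:est2} yields the Liouville theorem \cite[Corollary 1.4]{GL} without its conditions on the parameters.

\begin{Corollary}
If $u\in L^\infty(\R^N)$ is a local weak solution of \eqref{eq:main} in every ball, then $u$ is constant.
\end{Corollary}
\begin{proof}
The quantity $\cM_r$ is bounded independently of $r$. Use \eqref{eq:est2} with $\alpha=\min(s,t)$ and let $r\to\infty$.
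\end{proof}

\subsection{Comments on the proof}
The proof in \cite{GL} is a Moser iteration for difference quotients, carried out in three ranges of $(p,q)$. It builds on estimates from \cite{BLS,GL24}, on Besov embeddings and on the local boundedness result of \cite{GKS}.

The work closest to ours is that of Biswas and Topp \cite{BT}, who brought the Ishii--Lions method \cite{IL,BCI} to the fractional $p$- and $(p,q)$-Laplacians. We follow them in studying a positive maximum of $u(x)-u(y)-L|x-y|^\alpha-\psi(x)$, where $\psi$ is a localizing function. Their argument takes the continuity of $u$ from the De Giorgi--Nash--Moser theory and passes to viscosity solutions through \cite{KKL}. It then makes a second order analysis on a cone and raises the exponent by a bootstrap, separately for $p\ge2$ and $p<2$. Three observations allow us to do without these steps.
\begin{enumerate}
\item \emph{No cone is needed.} Let $(\bar x,\bar y)$ be the maximum point. The whole gain comes from the increments $z$ in a small ball around $\bar x-\bar y$, and it reduces to the inequality $2^\alpha-1<1$.
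\item \emph{No bootstrap is needed.} An increment $z$ contributes with the wrong sign only if $u(\bar x)-u(\bar x+z)<u(\bar y)-u(\bar y+z)$. Maximality bounds the left side from below and the right side from above. So for these $z$ both sides are $O(L|z|^\alpha)$, which is the bound one is trying to prove. This gives \eqref{eq:est2} in one step. If $\alpha>\frac{tq}{q-1}$, then \eqref{eq:est2} shows that the second operator is a bounded error, and \eqref{eq:est} follows.
\item \emph{No preliminary theory is needed.} The equation is tested only once, in Lemma \ref{lem:comp}. That lemma gives boundedness and continuity, both from the same explicit barrier, as well as the pointwise inequality at $\bar x$ and $\bar y$.
\end{enumerate}

Several other ingredients have known ancestors. Lemma \ref{lem:comp} is a variant of the usual proof of the comparison principle \cite{LL}. Lemmas \ref{lem:smooth} and \ref{lem:touch}, and the use of a barrier that is flat at its critical point, correspond to parts of \cite{KKL}; see also \cite{BT,Pra}. Barriers that blow up at the boundary were used to bound viscosity subsolutions by Caffarelli and Silvestre \cite{CS}. The continuity argument is a qualitative form of the one of Silvestre \cite{Sil} and Lindgren \cite{Lin}. Jumps that send one point onto the other are familiar from couplings of L\'evy processes, see \cite{LW}.

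\subsection{Known results}
For $(-\Delta_p)^su=0$, local boundedness and H\"older continuity with a small exponent are proved in \cite{DKP,Coz}. The exponents below $\min(1,\frac{sp}{p-1})$ were reached in \cite{BLS} for $p\ge2$ and in \cite{GL24} for $p<2$. The endpoint is obtained in \cite{BT} when $sp\ne p-1$. For $sp=p-1$ and a bounded right-hand side, Xiao \cite{Xiao} found the sharp modulus by combining the H\"older estimate of \cite{BT} with a reflection on an annular cone. For $C^{1,\alpha}$ estimates see \cite{GJS}.

For \eqref{eq:main}, the range $2\le q\le p$, $t\le s$ is treated in \cite{GKS}. The method of \cite{BT} is extended to double phase equations in \cite{BS,FZ} and to parabolic equations in \cite{Pra}. The exponents in Theorem \ref{teo:main}, including the endpoint, are thus not new. Moreover, \cite{BT,BS,FZ} contain Lipschitz estimates, which we do not address. The contribution of this note is the proof.

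\subsection{Plan of the paper}
Section \ref{sec:prel} contains the definitions and two calculus estimates. In Section \ref{sec:comp} we prove the comparison lemma and deduce that solutions are continuous. Theorem \ref{teo:main} is proved in Section \ref{sec:holder}.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
\begin{itemize}
\item $B_r(x)$ is the open ball in $\R^N$, $N\ge1$, with center $x$ and radius $r$, and $B_r=B_r(0)$.
\item $[u]_{C^\alpha(B)}$ is the supremum of $|u(x)-u(y)|/|x-y|^\alpha$ over distinct $x,y\in B$.
\item The symbol $\sum$ denotes the sum over $(l,m,k)\in\{(p,s,1),(q,t,A)\}$. A statement that involves $(l,m)$ outside a sum is meant for both pairs, unless one is specified.
\item We write
$$
J(a)=|a|^{l-2}a,\qquad d\nu(z)=\frac{dz}{|z|^{N+lm}} .
$$
The dependence on $(l,m)$ of these objects, and of those built from them, is not displayed.
\item The positive constants $c,C$ may change from line to line. They depend only on $N,s,p,t,q$, and in Section \ref{sec:holder} on $\alpha$, unless we say otherwise. They never depend on $A$.
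\end{itemize}

\subsection{Tail spaces and weak solutions}
The space $W^{m,l}(\Omega)$ consists of the $v\in L^l(\Omega)$ with
$$
[v]_{W^{m,l}(\Omega)}^l=\iint_{\Omega\times\Omega}\frac{|v(x)-v(y)|^l}{|x-y|^{N+lm}}\,dx\,dy<\infty .
$$
We write $u\in L^{l-1}_{lm}(\R^N)$ if $|u(y)|^{l-1}(1+|y|)^{-N-lm}$ is integrable over $\R^N$, and we set
$$
\Tail_{l-1,lm}(u;x_0,r)=\Big(r^{lm}\int_{|z|\ge r}|u(x_0+z)|^{l-1}\,d\nu\Big)^{\frac1{l-1}} .
$$

\begin{Definition}
A \emph{test function} is a function in $W^{s,p}(\Omega)\cap W^{t,q}(\Omega)$ with compact support in $\Omega$, extended by zero. A function $u$ that belongs to $W^{m,l}_{\rm loc}(\Omega)\cap L^{l-1}_{lm}(\R^N)$ for both pairs $(l,m)$ is a \emph{local weak solution} of \eqref{eq:main} in $\Omega$ if, for every test function $v$,
\begin{equation}\label{eq:weak}
\sum k\int_{\R^N}\int_{\R^N}J(u(x)-u(x+z))\,(v(x)-v(x+z))\,d\nu(z)\,dx=0 .
\end{equation}
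\end{Definition}

This is the definition of \cite{GL}; the integrals converge absolutely. If $u$ is a solution, so is $-u$. Also, for $r,M>0$, the function $u(x_0+r\,\cdot)/M$ solves \eqref{eq:main} in the rescaled domain, with $Ar^{sp-tq}M^{q-p}$ in place of $A$.

We shall split the operators into an outer part, computed on the solution $u$, and an inner part, computed on a smooth function $\phi$. For $\delta>0$ and $a\in\R$ put
\begin{align*}
\cT_\delta(x,a)&=\int_{|z|\ge\delta}J(a-u(x+z))\,d\nu,\\
\cI_\delta\phi(x)&=\int_{|z|<\delta}\big|J(\phi(x)-\phi(x+z))+J(\phi(x)-\phi(x-z))\big|\,d\nu .
\end{align*}
The function $\cT_\delta$ is increasing in $a$. It is continuous in $(x,a)$, by the substitution $y=x+z$ and dominated convergence.

\subsection{Elementary inequalities}
Let $\theta=\min(1,p-1,q-1)$. For real numbers $a\ne b$ we have
\begin{equation}\label{eq:J1}
|J(a)-J(b)|\le C(|a|+|a-b|)^{l-2}|a-b|\le C(|a|+|b|)^{l-1-\theta}|a-b|^\theta .
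\end{equation}
The first inequality is the mean value theorem if $|a-b|\le|a|/2$, and otherwise it holds because $|a|,|b|\le3|a-b|$. The second follows from $|a-b|^{1-\theta}\le(|a|+|a-b|)^{1-\theta}$. By considering $|b|\le a/2$ and $|b|>a/2$ we also get
\begin{equation}\label{eq:J2}
J(a-b)\ge(a/2)^{l-1}-2|b|^{l-1}\qquad\text{for }a\ge0,\ b\in\R .
\end{equation}

\begin{Lemma}\label{lem:smooth}
Let $\phi\in C^2(B_\rho(x))$ satisfy $\lambda:=|\nabla\phi(x)|>0$ and $|D^2\phi|\le H\lambda/\rho$. Then
$$
\cI_{\tau\rho}\phi(x)\le C\tau^{l(1-m)}(\lambda\rho)^{l-1}\rho^{-lm}\qquad\text{for }0<\tau\le1,
$$
where $C$ depends also on $H$.
\end{Lemma}
\begin{proof}
Let $X=\nabla\phi(x)\cdot z$. Then $\phi(x)-\phi(x\pm z)=\mp X+e_\pm$ with $|e_\pm|\le H\lambda|z|^2/\rho$, so $|X|+|e_\pm|$ lies between $|X|$ and $(1+H)\lambda|z|$. Since $J$ is odd, \eqref{eq:J1} bounds the integrand of $\cI_{\tau\rho}\phi(x)$ by
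$$
C\big(|X|^{l-2}+(\lambda|z|)^{l-2}\big)\lambda|z|^2/\rho .
$$
Now use polar coordinates, noting that $|X|^{l-2}$ is integrable on spheres because $l>1$.
\end{proof}

Fix $n$ so that $n(l-1)\ge N+l$ and $n(1-m)\ge1$ for both pairs $(l,m)$. Our barrier is
$$
g(x)=\Big(\frac{|x|}{d(x)}\Big)^n,\qquad d(x)=1-|x|,\qquad x\in B_1 .
$$
Since $\max(|x|,d(x))\ge\frac12$, it satisfies
\begin{equation}\label{eq:g}
1+g\ge(2d)^{-n}.
\end{equation}

\begin{Lemma}\label{lem:g}
For $x\in B_1$ and $d=d(x)$ we have $\cI_{d/2}\,g(x)\le Cd^{-n(l-1)-lm}$.
\end{Lemma}
\begin{proof}
Let $\rho=|x|d/2$. If $x\ne0$, then $|\nabla g(x)|=ng(x)/(2\rho)$. Also $|D^2g|\le Cg(x)/\rho^2$ in $B_\rho(x)$, since there $|\cdot|$ and $d(\cdot)$ stay within a factor $2$ of their values at $x$. Lemma \ref{lem:smooth} gives
$$
\cI_\rho g(x)\le Cg(x)^{l-1}\rho^{-lm}\le C|x|^{n(l-1)-lm}d^{-n(l-1)-lm}\le Cd^{-n(l-1)-lm}.
$$
If $\rho\le|z|<d/2$, then $|x|$ and $|x\pm z|$ are at most $3|z|/d$, so $g(x)$ and $g(x\pm z)$ are at most $(6|z|/d^2)^n$. These $z$ contribute at most
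$$
Cd^{-2n(l-1)}\int_{|z|<d/2}|z|^{n(l-1)}\,d\nu\le Cd^{-n(l-1)-lm}. \qedhere
$$
\end{proof}

\section{Comparison and continuity}\label{sec:comp}
In this section $u$ is a local weak solution of \eqref{eq:main} in $\Omega$.

\subsection{The comparison lemma}
\begin{Lemma}\label{lem:comp}
Let $B\Subset\Omega$ be a ball, let $\phi\in C(B)$ be bounded from below, and put $E=\{x\in B:u(x)>\phi(x)\}$. Assume that $v=\min(u-\phi,1)\mathbf 1_E$ is a test function. Suppose that there are $\mu,\e_0>0$ and, for a.e.\ $x\in E$, a radius $\delta=\delta(x)>0$ with $B_\delta(x)\subset B$, such that
\begin{align}
\sum k\big(\cT_\delta(x,\phi(x))-\cI_\delta\phi(x)\big)&\ge\mu,\label{eq:c1}\\
\sum k\,\cT_\e(x,\phi(x))&\ge\mu\qquad\text{whenever }\delta\le\e<\e_0 .\label{eq:c2}
\end{align}
Then $|E|=0$.
\end{Lemma}

When $\delta$ is constant we take $\e_0=\delta$, and \eqref{eq:c2} is void.

\begin{proof}
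Let $w=\phi$ in $E$ and $w=u$ elsewhere. Then $w\in L^{l-1}_{lm}(\R^N)$, $w\le u$ in $\R^N$, and $w\le\phi$ in $B$. For $0<\e<\e_0$ put
$$
W_\e(x)=\int_{|z|\ge\e}J(w(x)-w(x+z))\,d\nu .
$$
Let $x\in E$. If $\e\ge\delta$, then $w\le u$ gives $W_\e(x)\ge\cT_\e(x,\phi(x))$. If $\e<\delta$, we use $w\le u$ for $|z|\ge\delta$ and $w\le\phi$ for $|z|<\delta$, and pair $z$ with $-z$, to get $W_\e(x)\ge\cT_\delta(x,\phi(x))-\cI_\delta\phi(x)$. Hence $\sum kW_\e\ge\mu$ a.e.\ in $E$.

Since $v=\min(u-w,1)$, the inequality $v(x)>v(y)$ implies $w(x)-w(y)<u(x)-u(y)$. By the symmetry of the kernel and the monotonicity of $J$,
\begin{align*}
2\mu\int v\,dx\le2\sum k\int vW_\e\,dx
&=\sum k\iint_{|z|\ge\e}J(w(x)-w(x+z))(v(x)-v(x+z))\,d\nu\,dx\\
&\le\sum k\iint_{|z|\ge\e}J(u(x)-u(x+z))(v(x)-v(x+z))\,d\nu\,dx .
\end{align*}
By \eqref{eq:weak}, the last line tends to $0$ as $\e\to0$. Thus $v=0$ a.e.
\end{proof}

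\subsection{Boundedness and continuity}
\begin{prop}\label{prop:cont}
The solution $u$ agrees a.e.\ in $\Omega$ with a continuous function.
\end{prop}
\begin{proof}
By translation and scaling, we may assume that $B_1\Subset\Omega$ and work near the origin.

\medskip\noindent
\textbf{Step 1: the barrier is admissible.}
Let $\phi=a+Kg(\cdot/r)$ in $B=B_r$, where $a\in\R$, $K>0$ and $r\le1$. We check that the function $v$ of Lemma \ref{lem:comp} is a test function. By scaling, take $r=1$. In this step $C$ may depend on $a$ and $K$. If $v(x)>v(y)$, then $x\in E$ and
$$
v(x)-v(y)\le|u(x)-u(y)|+\min\big(1,\,Cd(x)^{-n-1}|x-y|\big).
$$
This follows from $|\nabla g|\le nd^{-n-1}$ if $|x-y|<d(x)/2$, and from $0\le v\le1$ otherwise. Hence, for a ball $B'$ with $B_1\Subset B'\Subset\Omega$,
$$
[v]^l_{W^{m,l}(B')}\le C[u]^l_{W^{m,l}(B')}+C\int_Ed(x)^{-(n+1)lm}\,dx .
$$
On $E$ we have $d^{-(n+1)m}\le d^{-n}\le C(1+|u|)$ by \eqref{eq:g}, so the last integral is finite. As $v$ is bounded and vanishes outside $B_1$, it is a test function.

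\medskip\noindent
\textbf{Step 2: boundedness.}
Let $\phi=K(1+g)$ in $B_1$ and $\delta=\tau d(x)$, with $K\ge1$ and $0<\tau\le\frac12$ to be chosen. For $x\in B_1$, $\e\le1$ and $|z|\ge\e$ we have $1+|x+z|\le3|z|/\e$. So \eqref{eq:J2} gives
$$
\cT_\e(x,\phi(x))\ge\e^{-lm}\big(2c_0\phi(x)^{l-1}-C_u\e^{-N}\big),
$$
where $c_0=c_0(N,s,p,t,q)>0$ and $C_u$ depends also on $u$. If $\e\ge\delta$, then by \eqref{eq:g}
$$
\e^{-N}\le\tau^{-N}d(x)^{-n(l-1)}\le\tau^{-N}\big(2^n\phi(x)/K\big)^{l-1}.
$$
Thus, for $K$ large in terms of $\tau$ and $u$,
$$
\cT_\e(x,\phi(x))\ge c_0\,\e^{-lm}\phi(x)^{l-1}\qquad\text{for }\delta\le\e\le1 .
$$
On the other hand, Lemma \ref{lem:g} and \eqref{eq:g} give
$$
\cI_\delta\phi(x)\le Cd(x)^{-lm}\phi(x)^{l-1}=C\tau^{lm}\delta^{-lm}\phi(x)^{l-1}.
$$
Fix $\tau$ with $C\tau^{lm}\le c_0/2$, and then fix $K$. Now \eqref{eq:c1} and \eqref{eq:c2} hold with $\mu=c_0/2$ and $\e_0=1$, so $u\le\phi$ a.e.\ in $B_1$. The same applies to $-u$. Hence $u\in L^\infty_{\rm loc}(\Omega)$.

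\medskip\noindent
\textbf{Step 3: continuity.}
Let $u^*(x)$ and $u_*(x)$ be the limits, as $r\to0$, of the essential supremum and infimum of $u$ over $B_r(x)$. These functions are upper and lower semicontinuous respectively, and $u_*\le u\le u^*$ a.e. So it suffices to prove that $u^*=u_*$. Suppose that $u^*(0)-u_*(0)=2b>0$, and write $M=u^*(0)$. After replacing $u$ by $-u$ if necessary, there are arbitrarily small $r$ for which
$$
G=\{y\in B_{3r}\setminus B_{2r}:u(y)\le M-b\}
$$
has at least half the measure of $B_{3r}\setminus B_{2r}$.

Given $0<\kappa<b/2$, choose $R<\frac12$ such that $u\le M+\kappa$ a.e.\ in $B_{2R}$. For $r<R/4$ as above, let
$$
\phi=M-\kappa+\kappa g(\cdot/r)\quad\text{in }B_r,\qquad\delta=r/6 .
$$
Since $\phi(0)<u^*(0)$, we have $|E|>0$. For a.e.\ $x\in E$ we have $g(x/r)<2$, and therefore $d(x/r)>\frac13$. Thus $B_\delta(x)\subset B_r$, and Lemma \ref{lem:g} gives $\cI_\delta\phi(x)\le C\kappa^{l-1}r^{-lm}$.

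The difference $\phi(x)-u(x+z)$ is at least $-2\kappa$ for a.e.\ $z\in B_R$. It is at least $b/2$ when $x+z\in G$, in which case $r<|z|<4r$. Consequently
$$
\cT_\delta(x,\phi(x))-\cI_\delta\phi(x)\ge\big(cb^{l-1}-C\kappa^{l-1}\big)r^{-lm}+\cT_R(x,M-b).
$$
Fix $\kappa$ so that the bracket is positive; this also fixes $R$. The last term is bounded for $x\in B_R$, so the right side exceeds $1$ when $r$ is small. Lemma \ref{lem:comp} then gives $|E|=0$, a contradiction.
\end{proof}

From now on $u$ denotes the continuous representative.

\subsection{The equation at a contact point}
\begin{Lemma}\label{lem:touch}
Let $B=B_{2\rho}(x_0)\Subset\Omega$ and $\phi\in C^2(B)$, with $\lambda:=|\nabla\phi(x_0)|>0$ and $|D^2\phi|\le H\lambda/\rho$. If $u-\phi$ attains its maximum over $B$ at $x_0$, then
\begin{equation}\label{eq:touch}
\sum k\,\cT_{\tau\rho}(x_0,u(x_0))\le C\sum k\,\tau^{l(1-m)}(\lambda\rho)^{l-1}\rho^{-lm}\qquad\text{for }0<\tau\le1,
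\end{equation}
where $C$ depends also on $H>0$.
\end{Lemma}
\begin{proof}
We may assume that $\phi(x_0)=u(x_0)$. For small $\kappa>0$ let $\phi_\kappa=\phi+\kappa(|\cdot-x_0|^2-\kappa^2)$. The set $E=\{x\in B:u(x)>\phi_\kappa(x)\}$ is open, contains $x_0$, and lies in $B_\kappa(x_0)$. The corresponding $v$ is a Lipschitz function of $u-\phi_\kappa$ in $B$ and vanishes outside $B_\kappa(x_0)$, so it is a test function.

For $\kappa$ small we have $\lambda/2\le|\nabla\phi_\kappa|\le2\lambda$ in $E$ and $|D^2\phi_\kappa|\le2H\lambda/\rho$ in $B$. By Lemma \ref{lem:smooth}, $\sum k\,\cI_{\tau\rho}\phi_\kappa\le Q$ in $E$, where $Q$ denotes the right side of \eqref{eq:touch} with a suitable $C$. Since $|E|>0$, Lemma \ref{lem:comp} with $\delta=\tau\rho$ and $\mu=\kappa$ provides a point $x_\kappa\in E$ with
$$
\sum k\,\cT_{\tau\rho}(x_\kappa,\phi_\kappa(x_\kappa))\le Q+\kappa .
$$
Let $\kappa\to0$ and use the continuity of $\cT_{\tau\rho}$.
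\end{proof}

\section{Higher H\"older regularity}\label{sec:holder}
\subsection{The normalized estimate}
\begin{prop}\label{prop:norm}
Let $u$ be a local weak solution of \eqref{eq:main} in $B_2$ such that
\begin{equation}\label{eq:norm}
\|u\|_{L^\infty(B_1)}\le1,\qquad\Tail_{l-1,lm}(u;0,1)\le1,
\end{equation}
and let $\alpha$ satisfy \eqref{eq:alpha}.
\begin{enumerate}
\item[(a)] If $\alpha\le\frac{tq}{q-1}$, then $|u(\xi)-u(y)|\le C|\xi-y|^\alpha$ for $\xi\in B_{1/2}$ and $y\in B_1$.
\item[(b)] If $\alpha>\frac{tq}{q-1}$, then $|u(\xi)-u(y)|\le C(1+A)^{\frac1{p-1}}|\xi-y|^\alpha$ for $\xi\in B_{1/4}$ and $y\in B_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $-u$ satisfies the same assumptions, it suffices to bound $u(\xi)-u(y)$ from above. Fix $\xi\in B_{1/2}$ and $L\ge L_0$, where $L_0=L_0(N,s,p,t,q,\alpha)$ is large. The constants below do not depend on $\xi$ or $L$. Suppose that
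\begin{equation}\label{eq:contra}
u(\xi)-u(y)>L|\xi-y|^\alpha\qquad\text{for some }y\in B_1 .
\end{equation}

\medskip\noindent
\textbf{Step 1: the maximum point.}
The function
$$
\Psi(x,y)=u(x)-u(y)-L|x-y|^\alpha-128|x-\xi|^2
$$
has a positive maximum over $\overline{B_1}\times\overline{B_1}$, at some point $(\bar x,\bar y)$. Put $h=\bar x-\bar y$ and $\rho=|h|$. Positivity gives $\rho>0$, $|\bar x-\xi|<\frac18$ and $L\rho^\alpha<2$. For $L_0$ large we therefore have $\rho<\frac18$ and $\bar x,\bar y\in B_{3/4}$. Define
$$
a(z)=u(\bar x)-u(\bar x+z),\qquad b(z)=u(\bar y)-u(\bar y+z),
$$
$$
f(z)=J(a(z))-J(b(z)),\qquad S=(L\rho^\alpha)^{l-1}\rho^{-lm}.
$$
For $|z|\le\frac14$, the term $128|x-\xi|^2$ changes by at most $64|z|$ between $\bar x$ and $\bar x+z$. Comparing $\Psi(\bar x,\bar y)$ with the values of $\Psi$ at $(\bar x+z,\bar y)$, $(\bar x,\bar y+z)$ and $(\bar x+z,\bar y+z)$, we find for such $z$ that
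\begin{equation}\label{eq:three}
\begin{aligned}
a(z)&\ge L(\rho^\alpha-|h+z|^\alpha)-64|z|,\\
b(z)&\le L(|h-z|^\alpha-\rho^\alpha),\\
b(z)-a(z)&\le64|z| .
\end{aligned}
\end{equation}

Apply Lemma \ref{lem:touch}, with $\rho/4$ in place of $\rho$, to $u$ at $\bar x$ with $\phi=L|\cdot-\bar y|^\alpha+128|\cdot-\xi|^2$, and to $-u$ at $\bar y$ with $\phi=L|\bar x-\cdot|^\alpha$. In both cases, for $L_0$ large, $\lambda$ is within a factor $2$ of $\alpha L\rho^{\alpha-1}$, and $|D^2\phi|\le CL\rho^{\alpha-2}$ in the ball of radius $\rho/2$ around the point. Adding the two inequalities gives
\begin{equation}\label{eq:upper}
\sum k\int_{|z|\ge\tau\rho}f\,d\nu\le C\sum k\,\tau^{l(1-m)}S\qquad\text{for }0<\tau\le\tfrac14 .
\end{equation}

\medskip\noindent
\textbf{Step 2: the positive part of $f$.}
Since $2^\alpha-1<1$, we can fix $\eta=\eta(\alpha)\in(0,\frac12)$ such that
$$
c_1:=(2+\eta)^\alpha-1+\eta\ <\ c_2:=1-\eta^\alpha .
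$$
Let $z\in B_{\eta\rho}(h)$. Then $\rho/2<|z|<2\rho<\frac14$, and $64|z|\le\eta L\rho^\alpha$ for $L_0$ large. By \eqref{eq:three},
$$
a(z)\ge-c_1L\rho^\alpha,\qquad b(z)\le-c_2L\rho^\alpha,\qquad\text{so that}\qquad f(z)\ge\big(c_2^{l-1}-c_1^{l-1}\big)(L\rho^\alpha)^{l-1}.
$$
Write $f_\pm=\max(\pm f,0)$. As $\nu(B_{\eta\rho}(h))\ge c\rho^{-lm}$, we obtain $\int_{|z|\ge\tau\rho}f_+\,d\nu\ge cS$, with $c$ independent of $\tau\le\frac14$. Now fix $\tau=\tau(N,s,p,t,q,\alpha)$ so small that $C\tau^{l(1-m)}\le c/2$, with $C$ from \eqref{eq:upper}. Then \eqref{eq:upper} becomes
\begin{equation}\label{eq:key}
\sum k\,S\le C\sum k\int_{|z|\ge\tau\rho}f_-\,d\nu .
\end{equation}

\medskip\noindent
\textbf{Step 3: the negative part of $f$.}
By \eqref{eq:norm} and $\bar x,\bar y\in B_{3/4}$, we have $\int_{|z|>1/4}|f|\,d\nu\le C$. Let $|z|\le\frac14$ and $f(z)<0$, that is, $a(z)<b(z)$. The last inequality in \eqref{eq:three} and \eqref{eq:J1} give
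\begin{equation}\label{eq:fminus}
f_-(z)\le C(|a(z)|+|b(z)|)^{l-1-\theta}|z|^\theta .
\end{equation}
The first two inequalities in \eqref{eq:three}, together with $\big||h\pm z|^\alpha-\rho^\alpha\big|\le|z|^\alpha$, give
$$
-2L|z|^\alpha\le a(z)<b(z)\le L|z|^\alpha .
$$
Hence $f_-(z)\le CL^{l-1-\theta}|z|^{\alpha(l-1)+(1-\alpha)\theta}$ for all $|z|\le\frac14$.

Consider a pair $(l,m)$ with $\alpha(l-1)\le lm$. Then $|z|^{\alpha(l-1)-lm}\le C\rho^{\alpha(l-1)-lm}$ for $|z|\ge\tau\rho$, and $S\ge L^{l-1}\ge L^\theta$. Therefore
\begin{equation}\label{eq:loss}
\int_{|z|\ge\tau\rho}f_-\,d\nu\le CL^{-\theta}S\int_{|z|\le1/4}|z|^{(1-\alpha)\theta-N}\,dz+C\le CL^{-\theta}S .
\end{equation}

\medskip\noindent
\textbf{Step 4: conclusion.}
In case (a), estimate \eqref{eq:loss} holds for both pairs. Then \eqref{eq:key} gives $1\le CL^{-\theta}$, which is false for $L_0$ large. So \eqref{eq:contra} fails for $L=L_0$, and (a) is proved.

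In case (b), let $\gamma=\frac{tq}{q-1}<\alpha$ and $\xi\in B_{1/4}$, so that $\bar x,\bar y\in B_{1/2}$. Part (a) applies with the exponent $\gamma$ and gives $|a(z)|+|b(z)|\le C|z|^\gamma$ for $|z|\le\frac14$. For the pair $(q,t)$, estimate \eqref{eq:fminus} now yields $f_-(z)\le C|z|^{tq+(1-\gamma)\theta}$ for these $z$, whence $\int_{\R^N}f_-\,d\nu\le C$. For the pair $(p,s)$ we still have \eqref{eq:loss}. Writing $S_p$ for the value of $S$ at this pair, we get from \eqref{eq:key}
$$
S_p\le CL^{-\theta}S_p+CA .
$$
For $L_0$ large this implies $L^{p-1}\le S_p\le CA$. So \eqref{eq:contra} fails when $L$ is a sufficiently large multiple of $(1+A)^{\frac1{p-1}}$, and (b) is proved.
\end{proof}

\subsection{Proof of the main result: Theorem \ref{teo:main}}
\begin{proof}
By Proposition \ref{prop:cont}, $\cM_r$ is finite. The function $u(x_0+r\,\cdot)/\cM_r$ satisfies \eqref{eq:norm}, and it solves \eqref{eq:main} in $B_2$ with $Ar^{sp-tq}\cM_r^{q-p}$ in place of $A$. Apply Proposition \ref{prop:norm} and scale back. Part (a) gives \eqref{eq:est2}, and hence \eqref{eq:est}, when $\alpha\le\frac{tq}{q-1}$. Part (b) gives \eqref{eq:est} in the remaining case. Since the ball was arbitrary, $u\in C^\alpha_{\rm loc}(\Omega)$.
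\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCI} G.~Barles, E.~Chasseigne and C.~Imbert, H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations, \emph{J. Eur. Math. Soc.} 13 (2011), 1--26.

\bibitem{BS} A.~Biswas and A.~Sen, Improved H\"older regularity of fractional $(p,q)$-Poisson equation with regular data, arXiv:2507.09920.

\bibitem{BT} A.~Biswas and E.~Topp, Lipschitz regularity of fractional $p$-Laplacian, arXiv:2504.09457.

\bibitem{BLS} L.~Brasco, E.~Lindgren and A.~Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, \emph{Adv. Math.} 338 (2018), 782--846.

\bibitem{CS} L.~Caffarelli and L.~Silvestre, The Evans--Krylov theorem for nonlocal fully nonlinear equations, \emph{Ann. of Math.} 174 (2011), 1163--1187.

\bibitem{Coz} M.~Cozzi, Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes, \emph{J. Funct. Anal.} 272 (2017), 4762--4837.

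\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, Local behavior of fractional $p$-minimizers, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1279--1299.

\bibitem{FZ} Y.~Fang and C.~Zhang, Gradient regularity for nonlocal double phase equations, arXiv:2604.22206.

\bibitem{GL24} P.~Garain and E.~Lindgren, Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case, \emph{Math. Ann.} 390 (2024), 5753--5792.

\bibitem{GL} P.~Garain and E.~Lindgren, Higher H\"older regularity for fractional $(p,q)$-Laplace equations, arXiv:2509.15988.

\bibitem{GKS} J.~Giacomoni, D.~Kumar and K.~Sreenadh, Interior and boundary regularity results for strongly nonhomogeneous $p,q$-fractional problems, arXiv:2102.06080.

\bibitem{GJS} D.~Giovagnoli, D.~Jesus and L.~Silvestre, $C^{1+\alpha}$ regularity for fractional $p$-harmonic functions, arXiv:2509.26565.

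\bibitem{IL} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{KKL} J.~Korvenp\"a\"a, T.~Kuusi and E.~Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, \emph{J. Math. Pures Appl.} 132 (2019), 1--26.

\bibitem{Lin} E.~Lindgren, H\"older estimates for viscosity solutions of equations of fractional $p$-Laplace type, \emph{NoDEA Nonlinear Differential Equations Appl.} 23 (2016), Art.~55.

\bibitem{LL} E.~Lindgren and P.~Lindqvist, Fractional eigenvalues, \emph{Calc. Var. Partial Differential Equations} 49 (2014), 795--826.

\bibitem{LW} D.~Luo and J.~Wang, Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises, \emph{Stochastic Process. Appl.} 129 (2019), 3129--3173.

\bibitem{Pra} H.~Prasad, Lipschitz regularity for parabolic fractional $p$-Laplace equations, arXiv:2603.21956.

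\bibitem{Sil} L.~Silvestre, H\"older estimates for solutions of integro-differential equations like the fractional Laplace, \emph{Indiana Univ. Math. J.} 55 (2006), 1155--1174.

\bibitem{Xiao} Y.~Xiao, Sharp moduli of continuity for the fractional $p$-Laplacian at the critical order, arXiv:2611.41398.
\end{thebibliography}

\end{document}
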